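\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\it Proof:}\quad}{\hfill Q.E.D.\medskip}
\def\la{\lambda}\def\ot{\otimes}\def\id{{\rm id}}\def\Ad{{\rm Ad}\,}
\def\C{{\bf C}}\def\F{{\bf F}}

\title{{\bf Orbifold subfactors from spectral sets}\\
---Temperley--Lieb chains without commuting squares---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite index subfactor of the hyperfinite II$_1$ factor
$R$, after tensoring with $R$, comes from a sequence of nearest neighbour
projections on an infinite tensor product which satisfy the Temperley--Lieb
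relations up to summable errors. Conversely, every such sequence with a Markov
property gives a subfactor of the expected index. The standard invariant need
not be amenable, and no commuting square is used.

We then solve the relations exactly for each spectral set $\Omega$ in a finite
abelian group $G$. This gives an irreducible hyperfinite subfactor of index
$|G|/|\Omega|$, a crossed product by a ``quotient'' whose order need not be an
integer. We compute its second relative commutant. As corollaries, we get a
hyperfinite subfactor of index $27/2$ with no intermediate subfactor, and we
show that $|G|/|\Omega|$ is $1$, $2$, $3$ or at least $4$.
\end{abstract}

\section{Introduction}

Since the work of Jones \cite{J}, the basic examples of subfactors have been
written down with sequences of generators. The Jones projections give the
subfactors of type $A_n$, and the Hecke generators give those of Wenzl
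\cite{We}. Evans and Kawahigashi \cite{EK} studied the asymptotic inclusions
of these subfactors, which are generated by two-sided sequences, and found
orbifold constructions in them. Above index 4 the Jones projections alone give
a reducible subfactor. Which indices occur for irreducible subfactors of $R$
is a question going back to \cite[Problem 1]{J}.

Irreducible examples above index 4 have mainly come from commuting squares, as
in the work of Ocneanu, Haagerup--Schou \cite{Sc} and Bisch \cite{B}.
Kitamura \cite{Ki} has new examples at integer indices, and Wan and Wu
\cite{WW} have realized every index in $[16,\infty)$. Popa \cite{P2} has
conjectured that the index is always the square norm of a graph, which would
leave a gap to the right of 4.

One difficulty in this problem is to describe a {\sl general} hyperfinite
subfactor. Popa's classification \cite{P1} does this when the standard
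invariant is amenable. Outside that case, finite dimensional commuting squares
are not sufficient. (See \cite{BN} for example.)

In this paper we give a description which covers all cases. We keep the Jones
projections, and we require the $j$-th one to act on the $j$-th and $(j+1)$-st
factors of an infinite tensor product. We call such a sequence a {\sl chain}.
Theorems \ref{constr} and \ref{present} say that the subfactors of chains are,
up to tensoring with $R$, exactly the hyperfinite subfactors of finite index.
A condition on partial traces singles out the extremal ones.

This description also produces examples. For the cyclic group, the Potts model
representation of \cite{TL} gives a crossed product subfactor. We find that the
same formulas work when the unit of the group is replaced by any spectral set in
the sense of Fuglede \cite{F}. Tao \cite{T} discovered spectral sets whose size
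does not divide the order of the group, so we get orbifolds of fractional order.

Our aim was to decide whether there is a gap above index 4, and we have not
achieved this. We reduce the question to the existence of chains, and we show
that one spectral set of a suitable density would disprove Popa's conjecture.
We do not know such a set, and we do not claim any new value of the index.

Several ingredients have earlier sources. Exact representations of the
Temperley--Lieb and braid relations on tensor powers have been studied in
\cite{GJ}, \cite{RW} and \cite{By}. The embedding in Section \ref{sec-chain}
is an infinite product of local unitaries, as for the localized endomorphisms
of \cite{CP}. Section \ref{sec-comp} adapts Ocneanu's compactness argument
\cite[Chapter 11]{EK2}. The covering by translates in Section \ref{sec-spec} is
the weak tiling of Lev and Matolcsi \cite{LM}.

In Section \ref{sec-chain}, we construct the subfactor of a chain. In Section
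\ref{sec-present}, we prove that every hyperfinite subfactor arises in this
way. The relative commutants of periodic chains are dealt with in Section
\ref{sec-comp}. We study spectral sets in Section \ref{sec-spec}, and we work
out the example of index $27/2$ in the last Section \ref{sec-ex}.

\section{Temperley--Lieb chains and their subfactors}
\label{sec-chain}

All factors are finite and have separable preduals. We write $\tau$ for the
normalized trace and $E_X$ for the trace preserving expectation onto $X$.
We fix $\la\in(0,1]$, and $c$ denotes constants depending only on $\la$.

We use the following facts from \cite{PP}. (See also \cite[Section 2]{P2}.)
For II$_1$ factors $M\subset P$ we have $E_M(x)\ge[P:M]^{-1}x$ for $x\ge0$.
Suppose that $P$ is the basic construction of $N\subset M$, with Jones
projection $e$ and index $\la^{-1}$. Then $N'\cap M$ and $M'\cap P$ are
anti-isomorphic. The three conditions that $N\subset M$ is extremal, that
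$M\subset P$ is extremal, and that $E_{M'\cap P}(e)=\la$ are equivalent.

\begin{definition}\label{chain}{\rm
Let each $Q_j$, $j\ge1$, be a matrix algebra or a copy of $R$. Let
$e_j\in Q_j\ot Q_{j+1}$ be projections of trace $\la$ which are not minimal.
We regard them as elements of $\bigotimes_jQ_j$ and set
\begin{gather*}
\alpha_j=\|e_je_{j+1}e_j-\la e_j\|_2,\\
\beta_j=\|(\id\ot\tau)(e_j)-\la\|_2,\qquad
\beta'_j=\|(\tau\ot\id)(e_j)-\la\|_2 .
\end{gather*}
We call $(Q_j,e_j)$ a {\sl $\la$-chain} if $\sum_j\alpha_j<\infty$ and
$\beta_j\to0$. It is {\sl balanced} if we also have $\beta'_j\to0$, and it is
{\sl exact} if $\alpha_j=\beta_j=0$ for all $j$.}
\end{definition}

\begin{lemma}\label{w}
There are partial isometries $w_j\in Q_j\ot Q_{j+1}\ot Q_{j+2}$ with
$$w_j^*w_j=e_j,\qquad w_jw_j^*=e_{j+1},\qquad
\|w_j-\la^{-1/2}e_{j+1}e_j\|_2\le c\,\alpha_j .$$
The product $u_j=w_{j+1}w_j$ satisfies
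$\|u_je_je_{j+2}-e_je_{j+2}\|_2\le c(\alpha_j+\alpha_{j+1})$.
\end{lemma}

\begin{proof}
Since $\tau(e_j)=\tau(e_{j+1})$, the polar part of $e_{j+1}e_j$ extends to a
partial isometry $w_j$ from $e_j$ to $e_{j+1}$. The first estimate follows
from $|t-\la^{1/2}|\le\la^{-1/2}|t^2-\la|$ for $t\ge0$. It implies
$\|e_{j+1}e_je_{j+1}-\la e_{j+1}\|_2\le c\,\alpha_j$. Note that $e_j$ commutes
with $e_{j+2}$. So, up to errors of the stated size,
$u_je_{j+2}$ equals $\la^{-1}e_{j+2}e_{j+1}e_{j+2}e_j$, and this equals
$e_{j+2}e_j$.
\end{proof}

We set
$$A_j=e_j(Q_j\ot Q_{j+1})e_j,\qquad R_j=A_j\ot A_{j+2}\ot A_{j+4}\ot\cdots .$$
Each $R_j$ is a hyperfinite II$_1$ factor, and $\Ad w_j$ is an isomorphism of
$A_j\ot Q_{j+2}$ onto $Q_j\ot A_{j+1}$. Take
$x\in A_j\ot\cdots\ot A_{j+2k}$, tensor it with the unit of $Q_{j+2k+2}$, and
apply $\Ad w_{j+2k},\dots,\Ad w_{j+2},\Ad w_j$ in this order. The result is
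unchanged if we increase $k$. We thus get unital trace preserving embeddings
$$\iota_j:R_j\longrightarrow Q_j\ot R_{j+1},\qquad
\iota_j=\Ad w_j\circ(\id_{A_j}\ot\iota_{j+2}).$$
Here and below we omit identity maps on tensor factors that are not affected.

Put $\gamma_j=(\id_{Q_j}\ot\iota_{j+1})\circ\iota_j$ and define
$N_j\subset M_j\subset P_j$ by
$$N_j=\gamma_j(R_j),\qquad M_j=Q_j\ot\iota_{j+1}(R_{j+1}),\qquad
P_j=Q_j\ot Q_{j+1}\ot R_{j+2}.$$
We call $N_1\subset M_1$ the {\sl subfactor of the chain}. It is isomorphic to
$\iota_1(R_1)\subset Q_1\ot R_2$.

The map $\theta_j=\Ad u_j$ is an isomorphism of $A_j\ot P_{j+2}$ onto $P_j$.
The recursion for $\iota_j$ gives
$$\theta_j\circ(\id\ot\iota_{j+3})=(\id\ot\iota_{j+1})\circ\Ad w_j,
\qquad \theta_j\circ(\id\ot\gamma_{j+2})=\gamma_j .$$
Hence we have
\begin{equation}\label{shift}
\theta_j:\ A_j\ot(N_{j+2}\subset M_{j+2}\subset P_{j+2})\ \cong\
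(N_j\subset M_j\subset P_j).
\end{equation}
Let $B_k=A_1\ot A_3\ot\cdots\ot A_{2k-1}$. Composing
$\theta_1,\theta_3,\dots,\theta_{2k-1}$, we get isomorphisms
$\Theta_k:B_k\ot P_{2k+1}\to P_1$. They satisfy
$\Theta_k(x\ot1)=\gamma_1(x)$ for $x\in B_k$, and
\begin{align}
\Theta_k(B_k\ot Q_{2k+1})&=Q_1\ot\iota_2(A_2\ot A_4\ot\cdots\ot A_{2k}),
\label{incM}\\
\Theta_k(B_k\ot Q_{2k+1}\ot Q_{2k+2})&=Q_1\ot Q_2\ot A_3\ot\cdots\ot A_{2k+1}.
\label{incP}
\end{align}
These two sequences of algebras are increasing, and they generate $M_1$ and
$P_1$ respectively.

\begin{lemma}\label{jones}
The projections $f_k=\Theta_k(1\ot e_{2k+1})$ converge in $\|\cdot\|_2$ to a
projection $e\in N_1'\cap P_1$. We have $eP_1e=N_1e$ and $E_{M_1}(e)=\la$.
\end{lemma}

\begin{proof}
Put $j=2k+1$. Since $e_jP_je_j=R_j$, the restriction of $\Theta_k$ is an
isomorphism $\pi_k$ of $R_1=B_k\ot e_jP_je_j$ onto $f_kP_1f_k$. An element
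$x\in R_1$, regarded in $B_k\ot P_j$, is supported under $e_je_{j+2}$. We have
$\pi_k(x)=\Theta_k(x)$ and $\pi_{k+1}(x)=\Theta_k(u_jxu_j^*)$. Lemma \ref{w}
then gives
$$\|\pi_{k+1}(x)-\pi_k(x)\|_2\le c(\alpha_j+\alpha_{j+1})\|x\|.$$
So the $\pi_k$ converge, uniformly on the unit ball, to a normal homomorphism
$\pi$ with $\tau\circ\pi=\la\tau$. Set $e=\pi(1)=\lim f_k$.

If $y\in eP_1e$ is a contraction, then $f_kyf_k=\pi_k(x_k)$ with
$\|x_k\|\le1$. Uniform convergence gives $\pi(x_k)\to y$. Thus $\pi$ maps onto
$eP_1e$. For $x\in B_k$ and $l\ge k$ we have
$\pi_l(x)=\gamma_1(x)f_l=f_l\gamma_1(x)$. Hence
$\pi(x)=\gamma_1(x)e=e\gamma_1(x)$ for all $x\in R_1$, which proves
$e\in N_1'$ and $eP_1e=N_1e$.

For $y$ in the $k$-th algebra of (\ref{incM}) and $l\ge k$, we have
$|\tau(yf_l)-\la\tau(y)|\le\beta_{2l+1}\|y\|_2$. Letting $l\to\infty$, we get
$E_{M_1}(e)=\la$.
\end{proof}

\begin{theorem}\label{constr}
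The subfactor $N_1\subset M_1$ of a $\la$-chain has index $\la^{-1}$, and
$P_1$ is its basic construction. If the chain is balanced, then the subfactor
is extremal.
\end{theorem}

\begin{proof}
By Lemma \ref{jones}, the map $x\mapsto\la^{-1/2}xe$ is an isometry of right
$N_1$-modules from $L^2(M_1)$ into $L^2(P_1)e$. The latter has dimension
$\tau(e)^{-1}$ over $eP_1e=N_1e$. Thus $[M_1:N_1]\le\la^{-1}$. The
Pimsner--Popa inequality applied to $e$ gives $[P_1:M_1]\ge\la^{-1}$.

We may start the chain at any site, so the same two inequalities hold for
every $j$. By definition, $M_j\subset P_j$ is isomorphic to
$Q_j\ot(N_{j+1}\subset M_{j+1})$. Therefore $[M_j:N_j]=\la^{-1}$ for $j\ge2$,
and also for $j=1$ by (\ref{shift}).

The above isometry is then onto. It identifies $P_1$ with the commutant of the
right action of $N_1$ on $L^2(M_1)$. For $x\in M_1$ we have $exe=ne$ with
$n\in N_1$, and pairing with $N_1$ shows $n=E_{N_1}(x)$. So $e$ is the Jones
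projection.

Finally, $M_1$ contains $\Theta_k(1\ot Q_{2k+1})$. Taking first the
expectation onto the commutant of this algebra, we get
$\|E_{M_1'\cap P_1}(f_k)-\la\|_2\le\beta'_{2k+1}$. For a balanced chain this
implies $E_{M_1'\cap P_1}(e)=\la$.
\end{proof}

Since errors are allowed, the algebras $Q_j$ need not be hyperfinite to start
with.

\begin{proposition}\label{embed}
Suppose that the conditions of Definition \ref{chain} hold for factors $Q_j$
which embed into $R^\omega$. Then there is a $\la$-chain with all $Q_j=R$. It
can be chosen balanced if the given one is.
\end{proposition}

\begin{proof}
Choose self-adjoint contractions $x_j$ in the algebraic tensor products
$Q_j\odot Q_{j+1}$ with $\|x_j-e_j\|_2\le2^{-j}$. Consider the numbers
$\tau(x_j)$ and $\|x_j^2-x_j\|_6^6$, and the squares of
$\alpha_j,\beta_j,\beta'_j$ computed with $x_j$ in place of $e_j$. They are
polynomials in the moments of the finitely many elements of $Q_j$, $Q_{j+1}$,
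$Q_{j+2}$ which occur in $x_j$ and $x_{j+1}$.

Each site is involved in only finitely many of these numbers. So we can replace
the elements at each site by elements of $R$ with almost the same moments. This
gives self-adjoint $\tilde x_j\in R\ot R$ for which the $j$-th numbers have
changed by at most $4^{-j}$. Then $\|\tilde x_j^2-\tilde x_j\|_6$ and
$|\tau(\tilde x_j)-\la|$ decay geometrically. We take the spectral projection
of $\tilde x_j$ for $[1/2,\infty)$ and adjust its trace to $\la$. We get
projections $\tilde e_j$ with $\sum_j\|\tilde e_j-\tilde x_j\|_6<\infty$, and
H\"older's inequality gives the conclusion.
\end{proof}

\section{Every hyperfinite subfactor comes from a chain}
\label{sec-present}

We now prove the converse, which is our main general result.

\begin{theorem}\label{present}
Let $N\subset M$ be hyperfinite II$_1$ factors with $[M:N]=\la^{-1}$. Then
$N\ot R\subset M\ot R$ is isomorphic to the subfactor of a $\la$-chain. If
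$N\subset M$ is extremal, then the chain can be chosen balanced.
\end{theorem}

\begin{proof}
Write $R=\bigotimes_{i\ge1}R^{(i)}$ with $R^{(i)}\cong R$. Let
$L_0\subset L_1\subset\cdots$ be the Jones tower of $N\subset M$ tensored with
$R$. Let $g_j\in L_{j+1}$ be the Jones projection for $L_{j-1}\subset L_j$.

We will choose subfactors $\C=D_0\subset D_1\subset\cdots$ with
$D_j\subset L_j$. Each is of the form
$$D_j=F_j\ot R^{(1)}\ot\cdots\ot R^{(n_j)},$$
where the $F_j$ are increasing matrix algebras in the original tower and the
$n_j$ are strictly increasing. Then $D_j$ is a tensor factor of $L_m$ for
$m\ge j$. Given $D_j$, the possible choices of $D_{j+1}$ contain an increasing
sequence generating $L_{j+1}$. We set
$$Q_j=D_{j-1}'\cap D_j\cong R,\qquad T_j=D_j'\cap L_j,$$
so that
$$D_{j-1}'\cap L_j=Q_j\ot T_j,\qquad
D_{j-1}'\cap L_{j+1}=Q_j\ot Q_{j+1}\ot T_{j+1}.$$

{\sl Step 1: the chain.} Choose $D_1$ arbitrarily. Suppose that $D_j$ has been
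chosen. Since $g_j$ commutes with $D_{j-1}$, the element $E_{D_{j+1}}(g_j)$
lies in $Q_j\ot Q_{j+1}$. If $D_{j+1}$ is large enough, we therefore find a
projection $e_j\in Q_j\ot Q_{j+1}$ of trace $\la$ and a unitary
$v_j\in D_{j-1}'\cap L_{j+1}$ with
$$v_je_jv_j^*=g_j,\qquad \|v_j-1\|_2\le2^{-j}.$$
The relations $g_jg_{j+1}g_j=\la g_j$ and $E_{L_j}(g_j)=\la$ show
$\alpha_j,\beta_j\le c\,2^{-j}$.

In the extremal case we have $E_{L_{j+1}'\cap L_{j+2}}(g_{j+1})=\la$. By
martingale convergence we can also require
$$\|E_{D_{j+1}'\cap L_{j+2}}(g_{j+1})-\la\|_2\le2^{-j}.$$
This gives $\beta'_{j+1}\le c\,2^{-j}$. We impose one more condition on
$D_{j+1}$ in the next step.

{\sl Step 2: identification of the factors.} The corner of
$D_{j-1}'\cap L_{j+1}$ by $g_j$ is $T_{j-1}g_j$. So the formula
$a_j(x)g_j=v_jxv_j^*$ defines an isomorphism
$$a_j:A_j\ot T_{j+1}\longrightarrow T_{j-1}.$$
Put $B'_k=A_2\ot A_4\ot\cdots\ot A_{2k}$. Composing the $a_j$ with $j$ odd, and
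those with $j$ even, we get isomorphisms
$$\Phi_k:B_k\ot T_{2k}\to T_0,\qquad \Psi_k:B'_k\ot T_{2k+1}\to T_1 .$$
Their restrictions to $B_k$ and $B'_k$ are compatible. They define trace
preserving embeddings $\varphi:R_1\to T_0$ and $\psi:R_2\to T_1$.

We arrange that $\varphi$ is onto. Fix a $\|\cdot\|_2$-dense sequence $(y_n)$
in the unit ball of $T_0$, and let $j=2k+1$. The elements
$Y_n=\Phi_k^{-1}(y_n)\in B_k\ot T_{j-1}$ are determined before $D_{j+1}$ is
chosen. So we may require that $Y_1,\dots,Y_j$ are within $2^{-j}$ of their
expectations onto $B_k\ot Q_j\ot Q_{j+1}$. Then
$\Phi_{k+1}^{-1}(y_n)=v_j^*Y_ng_jv_j$ is within $c\,2^{-j}$ of $B_k\ot A_j$
for $n\le j$. Hence every $y_n$ lies in $\varphi(R_1)$. The same requirement
for even $j$ makes $\psi$ onto.

{\sl Step 3: identification of the inclusion.} Let
$\kappa_j:T_{j-1}\to Q_j\ot T_j$ be the inclusion map. Set
$$\tilde w_j=\la^{-1/2}v_{j+1}^*g_{j+1}g_jv_j
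\in Q_j\ot Q_{j+1}\ot Q_{j+2}\ot T_{j+2}.$$
This is a partial isometry from $e_j$ to $e_{j+1}$, and
$\|\tilde w_j-w_j\|_2\le c\,2^{-j}$. If $y=a_j(x)$, then $y$ commutes with
$g_{j+1}$, so we have
$$\tilde w_jx\tilde w_j^*=\la^{-1}v_{j+1}^*g_{j+1}yg_jg_{j+1}v_{j+1}
=v_{j+1}^*yg_{j+1}v_{j+1}.$$
Both $v_{j+1}$ and $g_{j+1}$ commute with $Q_j$. The last identity thus means
$$\kappa_j\circ a_j=(\id_{Q_j}\ot a_{j+1})\circ\Ad\tilde w_j\circ
(\id_{A_j}\ot\kappa_{j+2}).$$
Let $z_j=(\id\ot a_{j+1})(\tilde w_jw_j^*)$. This is a unitary in
$Q_j\ot T_j$ with $\|z_j-1\|_2\le c\,2^{-j}$, and we get
$$\kappa_j\circ a_j=\Ad z_j\circ(\id\ot a_{j+1})\circ\Ad w_j\circ
(\id\ot\kappa_{j+2}).$$
We apply this for $j=1,3,\dots,2k-1$ and move each $\Ad z_j$ to the left
through the isomorphisms in front of it. The result is
$$\kappa_1\circ\Phi_k=\Ad Z_k\circ(\id\ot\Psi_k)\circ
\Ad w_1\circ\Ad w_3\circ\cdots\circ\Ad w_{2k-1}\circ(\id\ot\kappa_{2k+1}),$$
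where the $Z_k$ are unitaries in $Q_1\ot T_1$ with
$\|Z_{k+1}-Z_k\|_2=\|z_{2k+1}-1\|_2$. They converge to a unitary $Z$.
Evaluating on $\bigcup_kB_k$, we obtain
$$\kappa_1\circ\varphi=\Ad Z\circ(\id\ot\psi)\circ\iota_1 .$$
Since $T_0=L_0$ and $Q_1\ot T_1=L_1$, this is the required isomorphism.
\end{proof}

An irreducible subfactor is extremal. An extremal subfactor with index in
$(4,3+2\sqrt2)$ is irreducible by \cite{PP}. We thus get the following form of
the problem mentioned in the Introduction.

\begin{corollary}\label{problem}
A number $d\in(4,3+2\sqrt2)$ is the index of an irreducible subfactor of $R$
if and only if there is a balanced $d^{-1}$-chain. In this criterion the $Q_j$
may be arbitrary factors which embed into $R^\omega$.
\end{corollary}

\begin{proof}
This follows from Theorems \ref{constr}, \ref{present} and Proposition
\ref{embed}.
\end{proof}

\section{Relative commutants --- periodic case ---}
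\label{sec-comp}

In this Section, the chain is exact, the $Q_j$ are matrix algebras, and
$(Q_{j+2},e_{j+2})=(Q_j,e_j)$ for all $j$. Then $w_j=\la^{-1/2}e_{j+1}e_j$ and
$$u=u_1=\la^{-1}e_3e_2e_1 .$$
We identify $N_3\subset M_3\subset P_3$ with $N_1\subset M_1\subset P_1$ and
write it as $N\subset M\subset P$. For $y\in Q_1\ot Q_2$, we denote by $y_{12}$
and $y_{34}$ its copies on the sites $1,2$ and $3,4$.

\begin{proposition}\label{compact}
The algebra $N'\cap P$ is contained in $Q_1\ot Q_2$. It is the largest subspace
$V$ of $Q_1\ot Q_2$ such that for each $y\in V$ there is $y'\in V$ with
\begin{equation}\label{flat}
u\,y_{34}=y'_{12}\,u .
\end{equation}
The map $y\mapsto y'$ is an automorphism of $N'\cap P$.
\end{proposition}

\begin{proof}
By (\ref{shift}), the formula $\sigma(y)=\theta_1(1\ot y)$ defines a trace
preserving automorphism of the finite dimensional algebra $N'\cap P$. We have
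$\Theta_k(1\ot y)=\sigma^k(y)$.

Take $z\in N'\cap P$. Its distance to the $k$-th algebra of (\ref{incP})
equals the distance from $\sigma^{-k}(z)$ to $Q_1\ot Q_2$. So the latter tends
to 0. On the other hand, $\sigma$ is a unitary operator on a finite dimensional
space, so a subsequence of $\sigma^{-k}(z)$ converges to $z$. Hence
$z\in Q_1\ot Q_2$.

For $y,y'\in Q_1\ot Q_2$, identity (\ref{flat}) is equivalent to
$\theta_1(1\ot y)=y'$. Thus $N'\cap P$ has the stated property. If $V$ has it,
then $\theta_1(1\ot V)=V$ by comparison of dimensions. So
$V=\Theta_k(1\ot V)$ commutes with $\gamma_1(B_k)$ for every $k$, and we get
$V\subset N'\cap P$.
\end{proof}

\section{Orbifold subfactors from spectral sets}
\label{sec-spec}

Let $G$ be a non-trivial finite abelian group. A non-empty subset
$\Omega\subset G$ is {\sl spectral} if there is $\Lambda\subset\hat G$ whose
restriction to $\Omega$ is an orthogonal basis of $\ell^2(\Omega)$. We fix such
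a pair and set
$$\la=\frac{|\Omega|}{|G|},\qquad
b(g)=\frac1{|G|}\sum_{\chi\in\Lambda}\chi(g),\qquad
S=\{g\in G\mid b(g)\neq0\}.$$
The matrix $(\chi(a))_{\chi\in\Lambda,\,a\in\Omega}$ is a multiple of a
unitary, so we have
\begin{equation}\label{orth}
b(0)=\la,\qquad S=-S,\qquad S\cap(\Omega-\Omega)=\{0\}.
\end{equation}

Let $Q_j=B(\ell^2(G))$, and let $V_g$ be the translation by $g$. For odd $j$,
let $e_j$ be the multiplication by the function $1_\Omega(x+x')$ on
$\ell^2(G\times G)$. For even $j$, let
$$e_j=\sum_{g\in G}b(g)\,V_g\ot V_g .$$
This is a sum of spectral projections of the representation $V\ot V$.

\begin{lemma}\label{spec-chain}
The pairs $(Q_j,e_j)$ form an exact balanced $\la$-chain. The translates
$\Omega+g$, $g\in S$, cover $G$.
\end{lemma}

\begin{proof}
Both partial traces of each $e_j$ are equal to $\la$ by definition. We have
$e_1(1\ot V_g)e_1=0$ unless $g\in\Omega-\Omega$. So (\ref{orth}) gives
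$e_1e_2e_1=\la e_1$, and $e_3e_2e_3=\la e_3$ in the same way. All the $e_j$
have the same trace. Hence the partial isometries $\la^{-1/2}e_2e_1$ and
$\la^{-1/2}e_2e_3$ have range $e_2$, that is,
$e_2e_1e_2=e_2e_3e_2=\la e_2$.

The diagonal entries of $e_2e_1e_2=\la e_2$ give
$\sum_g|b(g)|^2\,1_{\Omega+g}=\la^2$. This proves the last assertion.
\end{proof}

We make $S$ into a graph by joining $g\neq h$ when $g-h\in\Omega-\Omega$, that
is, when $\Omega+g$ meets $\Omega+h$. The vertex $0$ is isolated by
(\ref{orth}).

\begin{theorem}\label{spec}
The subfactor $N\subset M$ of this chain is an irreducible hyperfinite
subfactor of index $|G|/|\Omega|$. Its second relative commutant $N'\cap P$
consists of the multiplications by $\phi(x+x')$, where $\phi$ is a function on
$G$ which is constant on each $\Omega+g$, $g\in S$. In particular, $N'\cap P$
is abelian, and its dimension is the number of connected components of $S$.
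\end{theorem}

\begin{proof}
The index is given by Theorem \ref{constr}. We compute $N'\cap P$ with
Proposition \ref{compact}.

The operator $u$ commutes with the multiplication operators on the sites 1
and 4. Suppose that (\ref{flat}) holds. From $y'_{12}e_3=uy_{34}u^*$, we see
that $y'$ commutes with $\ell^\infty(G)\ot1$. From $y_{34}e_1=u^*y'_{12}u$, we
see that $y$ commutes with $1\ot\ell^\infty(G)$. Since $y\mapsto y'$ is onto,
every element of $N'\cap P$ has both properties. So it is the multiplication
by a function on $G\times G$.

The operator $u$ sends the basis vector $(x_1,x_2,x_3,x_4)$ to
$$\la^{-1}\sum_{g\in S}b(g)\,1_\Omega(x_1+x_2)\,1_\Omega(x_3+x_4+g)\,
(x_1,x_2+g,x_3+g,x_4).$$
For functions $y$ and $y'$, identity (\ref{flat}) therefore says that
$y(x_3,x_4)=y'(x_1,x_2)$ whenever
$$x_3+x_4\in\Omega-g\quad\mbox{and}\quad x_1+x_2\in\Omega+g
\quad\mbox{for some }g\in S.$$
By Lemma \ref{spec-chain} and $S=-S$, this forces $y=\phi(x+x')$ with $\phi$
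as in the statement.

Conversely, take such a $\phi$. Define $\phi'$ on $\Omega+g$ to be the value
of $\phi$ on $\Omega-g$, for $g\in S$. This is well-defined, because
$\Omega+g$ meets $\Omega+h$ exactly when $\Omega-g$ meets $\Omega-h$. The
function $\phi'$ is of the same kind, and (\ref{flat}) holds for this pair. So
we get the stated description of $N'\cap P$.

An element of $M'\cap P$ lies in $N'\cap P$ and commutes with
$Q_1\subset M$. Its function $\phi$ is then translation invariant. Thus
$M'\cap P=\C$, and hence $N'\cap M=\C$.
\end{proof}

For $\Omega=\{0\}$ we get $S=G$ and $N'\cap P=\ell^\infty(G)$, as for the
crossed product by $G$. This is the sense in which we regard $N\subset M$ as an
orbifold by ``$G/\Omega$''.

Jones' theorem now gives a restriction on spectral sets.

\begin{corollary}\label{density}
If $\Omega$ is a spectral set in a finite abelian group $G$, then
$$\frac{|G|}{|\Omega|}\in\{1,2,3\}\cup[4,\infty).$$
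\end{corollary}

\begin{proof}
By \cite{J}, an index below 4 is of the form $4\cos^2(\pi/n)$. This is an
algebraic integer, and our index is rational.
\end{proof}

\section{An example of index $27/2$}
\label{sec-ex}

We use the spectral set of Tao \cite{T}, in the four dimensional form of
Matolcsi \cite{Ma}. Let
$$G=\Big\{g\in\F_3^6\ \Big|\ \sum_ig_i=0\Big\}\Big/\F_3(1,1,1,1,1),$$
where $(1,1,1,1,1)$ stands for the constant vector with all six entries equal
to 1. This group has order 81. Let $\Omega$ consist of the six rows of
$$\begin{pmatrix}
0&0&0&0&0&0\\ 0&0&1&1&2&2\\ 0&1&0&2&2&1\\
0&1&2&0&1&2\\ 0&2&2&1&0&1\\ 0&2&1&2&1&0
\end{pmatrix}.$$
Let $\Lambda$ consist of the six characters $g\mapsto\zeta^{g_i-g_1}$, where
$\zeta=e^{2\pi\sqrt{-1}/3}$.

We call $g$ {\sl equidistributed} if it takes each value twice. We have
$b(g)=0$ exactly for these $g$. Up to sign, an equidistributed element of $G$
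is a partition of the six coordinates into three pairs. One checks that the
15 pairs of rows have equidistributed differences, and that they give each of
the 15 partitions once. So $\Omega$ is spectral, and the non-zero elements of
$\Omega-\Omega$ are exactly the 30 equidistributed elements.

\begin{theorem}\label{ex}
The subfactor $N\subset M$ of this spectral set has index $27/2$, and
$\dim(N'\cap P)=2$. It has infinite depth and no non-trivial intermediate
subfactor. It does not arise from a finite dimensional symmetric commuting
square.
\end{theorem}

\begin{proof}
Let $\varepsilon_i$ be the standard basis of $\F_3^6$. The set
$S\setminus\{0\}$ has $81-30-1=50$ elements. They are the 30 vectors
$\varepsilon_i-\varepsilon_j$ with $i\neq j$, and the 20 indicator vectors
$1_T$ with $|T|=3$.

If $j\in T$ and $i\notin T$, then $1_T-(\varepsilon_i-\varepsilon_j)$ is
equidistributed, so these two vertices are joined. Each
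$\varepsilon_i-\varepsilon_j$ is thus joined to some $1_T$. Two vertices $1_T$
and $1_{T'}$ have a common neighbour unless $T$ and $T'$ are complementary.
Hence $S\setminus\{0\}$ is connected, and Theorem \ref{spec} gives
$\dim(N'\cap P)=2$.

This means that the $N$-$N$ bimodule $L^2(M)\ominus L^2(N)$ is irreducible,
which excludes intermediate subfactors. A subfactor of finite depth, or one
arising from a finite dimensional symmetric commuting square, has the square
norm of a finite graph as its index. The number $27/2$ is not an algebraic
integer, so neither case occurs.
\end{proof}

\begin{remark}{\rm
The value $27/2$ also occurs for the tensor product of Bisch's subfactor of
index $9/2$ in \cite{B} with a subfactor of index 3. That subfactor has
intermediate subfactors, so it is different from ours.

By Hoffman's theorem \cite{H} on the limit points of graph norms, every square
norm of a graph in $(4,2+\sqrt5)$ is an algebraic integer. So Popa's conjecture,
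together with Theorem \ref{spec}, implies that no spectral set satisfies
$$4<|G|/|\Omega|<2+\sqrt5 .$$
Corollary \ref{density} is the corresponding statement below 4. We do not know
whether such a spectral set exists. By Corollary \ref{problem}, any irreducible
hyperfinite subfactor with index in this interval has to come from a balanced
chain, though the chain need not be exact.}
\end{remark}

\end{document}
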